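\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\cf}[1]{\langle #1\rangle}
\DeclareMathOperator{\lw}{lw}

\begin{document}
\title{Leading words of convergent cell-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown, Carr and Schneps proved that their {\it insertion forms} are a basis of the logarithmic top-degree forms on $\Mod_{0,n+1}$ which converge on the standard cell. We give a short proof of this theorem by triangularity. In the basis of $01$ cell-forms, a convergent form is a linear combination of permutations. We show that the lexicographically largest of these satisfies a simple condition on its blocks, and that each permutation satisfying this condition is the largest term of exactly one insertion form.
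\end{abstract}

\noindent Mathematics Subject Classification 2020: 11M32, 14H10, 05A05

\section{Introduction}

Fix $n\ge 3$ and put $S=\{1,\ldots,n\}$. A point of the moduli space $\Mod_{0,n+1}$ is a configuration $(z_1,\ldots,z_n,\infty)$ of distinct points of the projective line with $z_1=0$ and $z_n=1$. The {\it standard cell} is the simplex $X=\{0<z_2<\cdots<z_{n-1}<1\}$. Every multiple zeta value of weight $n-2$ is an integral
\begin{equation}\label{period}
\int_X\omega\ ,
\end{equation}
where $\omega$ is a logarithmic form of top degree defined over $\Q$. Conversely, Brown \cite{Br} showed that every convergent integral of this kind is a $\Q$-linear combination of multiple zeta values.

The problem of listing the integrands for which (\ref{period}) converges was solved by Brown, Carr and Schneps \cite{BCS}, who constructed an explicit basis. The purpose of this note is to give a short and self-contained proof of their result.

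\subsection{Main results}

\subsubsection{Convergent forms.}\label{facts}
We take two classical facts for granted.
\begin{enumerate}
\item The boundary of the stable compactification $\overline{\Mod}_{0,n+1}$ is a normal crossing divisor. It has one component $E_T$ for each $T\subset S$ with $2\le |T|\le n-1$, along which the points $z_i$, $i\in T$, collide. The closure of $X$ meets $E_T$ exactly when $T$ is an {\it interval}, that is, a set of consecutive integers \cite{Kn}, \cite{Br}.
\item Let $\Omega$ be the space of regular $(n-2)$-forms on $\Mod_{0,n+1}$, defined over $\Q$, with at most simple poles along the boundary. Then $\dim_\Q\Omega\le (n-1)!$, since logarithmic forms inject into cohomology \cite[\S3.2]{De} and the top Betti number of $\Mod_{0,n+1}$ is $(n-1)!$ \cite{Ar}.
\end{enumerate}
A form in $\Omega$ {\it converges} on the closure of $X$ if it has no pole along any $E_T$ with $T$ an interval. In \cite[\S4]{BCS} the space of such forms is called the convergent cohomology and is written $H^{n-2}(\Mod^\delta_{0,n+1})$; see remark \ref{remcoh}.

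\subsubsection{Insertion forms.}
An ordering of $S$ in which $1$ is immediately followed by $n$ is called a {\it $1n$-word}. Each $1n$-word gives a form in $\Omega$, called a $01$ cell-form. Insertion forms are certain sums of these, built recursively by substituting shuffles for letters (definition \ref{defins}). The following is the main theorem of \cite{BCS}, numbered 4.9 there.

\vspace{.3cm}
\noindent {\bf Theorem} (Brown--Carr--Schneps){\bf .} {\it The insertion forms are a basis of the subspace of $\Omega$ consisting of the forms which converge on the closure of the standard cell.}

\subsubsection{Leading words.}
A {\it block} of a word is a contiguous subword whose letters form an interval. It is {\it proper} if it has at least two letters and is not the whole word. Call a $1n$-word {\it admissible} if none of its proper blocks contains $1$, contains $n$, or begins with its own smallest letter. The {\it leading word} of a linear combination of words is the lexicographically largest word occurring in it. The theorem follows at once from three statements:
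\begin{itemize}
\item insertion forms converge (proposition \ref{propA});
\item the leading word of a non-zero convergent form is admissible (proposition \ref{propB});
\item each admissible word is the leading word of exactly one insertion form (proposition \ref{propC}).
\end{itemize}

In \S2 we translate convergence into a condition on words. The three statements are proved in \S3, and \S4 contains the conclusion and some examples.

\subsection{Relation to earlier work}
Cell-forms and insertions were introduced in \cite{BCS}, whose numbering we quote from the arXiv version. The statements of our \S2 and the convergence of insertions are essentially contained in that paper; we reprove them directly. The original proof, which also appears in \cite{Ca}, then establishes independence by means of iterated residues (theorem 3.19), and spanning by two inductions over nested chords (theorems 3.22 and 3.23). It uses Radford's basis of the shuffle algebra, and determines the kernel of the map from polygons to forms. None of these steps is needed here. They are replaced by propositions \ref{propB} and \ref{propC}, which are the contribution of this note.

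The dimension of the space of convergent forms was later understood through operads. Salvatore and Tauraso \cite{ST} proved that the Lie operad is free as a nonsymmetric operad, and Dotsenko \cite{Do} reproved this using Gr\"obner bases. Dupont and Vallette \cite{DV} and Alm and Petersen \cite{AP} extended it to the gravity operad, and identified the generators with the homology of Brown's partial compactifications. In \cite{AP} one also finds a different basis of convergent forms, indexed by chord diagrams. To deduce the theorem above from these results, one would still have to show that insertion forms converge and are independent, and to count them. We do not use them.

The tools of our proof are standard. Lemma \ref{lemshuffle} is a version of the Kleiss--Kuijf relations \cite{KK}. The computation of the leading word of a shuffle of Lyndon words is the triangularity behind Radford's theorem \cite{Ra}, \cite[\S6.1]{Re}. Cutting a word into maximal blocks is the first step of the substitution decomposition of permutations \cite{AA}. It is present in \cite{BCS} under the name of framing, and has recently been applied to the string integrals attached to cell-forms \cite{Z}.

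\section{Cell-forms and their residues}

All words have distinct letters. For a finite set $A$, let $V_A$ be the $\Q$-vector space with basis the orderings of $A$, and let $x(w)$ denote the coefficient of the word $w$ in $x\in V_A$. If $A$ and $B$ are disjoint, then $x\in V_A$ and $y\in V_B$ have a concatenation $xy$ and a shuffle product $x\sha y$ in $V_{A\cup B}$. The latter is given by
\begin{equation}\label{shuffle}
(x\sha y)(w)=x(w|_A)\,y(w|_B)\ ,
\end{equation}
where $w|_A$ is obtained from $w$ by erasing the letters not in $A$.

\subsection{Cell-functions}
Attach an indeterminate $z_a$ to each letter $a$, put
$$\cf{a_1a_2\cdots a_r}=\frac{1}{(z_{a_2}-z_{a_1})\cdots(z_{a_r}-z_{a_{r-1}})}\ ,\qquad \cf{a_1}=1\ ,$$
and extend by linearity. For $x\in V_A$ the function $\cf{x}$ is homogeneous and invariant under translation. Hence {\it no linear relation between such functions is created by setting two of the variables equal to $0$ and $1$.}

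\begin{lem}\label{lemshuffle}
If $u$ and $v$ are disjoint non-empty words, then $\cf{u\sha v}=0$.
\end{lem}

\begin{proof}
We prove at the same time, by induction on the total length, that $\cf{p(u\sha v)}=\cf{pu}\cf{pv}$ for any further letter $p$. This identity is trivial if $u$ or $v$ is empty. Otherwise write $u=au'$ and $v=bv'$, so that $u\sha v=a(u'\sha v)+b(u\sha v')$. By induction,
$$\cf{a(u'\sha v)}=\frac{\cf{u}\cf{v}}{z_b-z_a}\ ,\qquad \cf{b(u\sha v')}=\frac{\cf{u}\cf{v}}{z_a-z_b}\ .$$
The sum of these is $0$. Dividing them by $z_a-z_p$ and $z_b-z_p$ respectively before adding gives $\cf{u}\cf{v}/\big((z_a-z_p)(z_b-z_p)\big)=\cf{pu}\cf{pv}$.
\end{proof}

\begin{lem}\label{lemindep}
The functions $\cf{w}$ are linearly independent over $\C$ when $w$ runs over any one of the following families of orderings of $A$:
\begin{enumerate}
\item[(a)] those in which a given letter $p$ is immediately followed by a given letter $q$;
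\item[(b)] those with a given first letter;
\item[(c)] those with a given last letter.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) by induction on $|A|$, the case $|A|=2$ being clear. Suppose that $\sum c_{u,v}\cf{upqv}=0$, and let $a\ne p,q$. Only the terms with $v=av'$ have a pole along $z_a=z_q$, and the residue of $\cf{upqav'}$ there is $\cf{upqv'}$. By induction, $c_{u,v}=0$ whenever $v$ is non-empty. The residues along $z_a=z_p$ show in the same way that $c_{u,v}=0$ whenever $u$ is non-empty.

For (b), adjoin a new letter $p$ and apply (a) to $\cf{pqv}=\cf{qv}/(z_q-z_p)$. Case (c) is symmetric.
\end{proof}

\subsection{The $01$ cell-forms}
Let $W_S\subset V_S$ be the span of the $1n$-words. For $x\in W_S$, set $z_1=0$, $z_n=1$ and
$$\omega_x=\cf{x}\,dz_2\cdots dz_{n-1}\ .$$
When $x$ is a single word, this is the {\it $01$ cell-form} of the polygon $(x,\infty)$.

\begin{prop}\label{propbasis}
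The map $x\mapsto\omega_x$ is an isomorphism from $W_S$ onto $\Omega$.
\end{prop}

\begin{proof}
Let $w$ be a $1n$-word. One factor of the denominator of $\cf{w}$ is $z_n-z_1=1$. The other factors $f_1,\ldots,f_{n-2}$ are obtained from the coordinates $z_2,\ldots,z_{n-1}$ by a triangular change of variables with Jacobian $\pm1$. Thus $\omega_w=\pm\, d\log f_1\wedge\cdots\wedge d\log f_{n-2}$ lies in $\Omega$. The map is injective by lemma \ref{lemindep}(a), and $\dim W_S=(n-1)!\ge\dim\Omega$.
\end{proof}

\subsection{Slices and convergence}

\begin{defn}\label{defslice}
Let $x\in V_A$ and $T\subset A$. The {\it $T$-slices} of $x$ are the elements
$$x_{u,v}=\sum_{b}x(ubv)\,b\ \in V_T\ ,$$
where $b$ runs over the orderings of $T$, and $u,v$ are any words such that $uv$ is an ordering of $A\setminus T$. (For empty $T$ they are scalars.) If $|T|\ge2$, we say that $x$ {\it converges along $T$} when $\cf{x_{u,v}}=0$ for all $u,v$. An element of $W_S$ is {\it convergent} if it converges along every interval $T\subset S$ with $2\le|T|\le n-1$.
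\end{defn}

\begin{prop}\label{propres}
An element $x\in W_S$ is convergent if and only if $\omega_x$ converges on the closure of the standard cell.
\end{prop}

\begin{proof}
Let $T$ be an interval with $2\le |T|\le n-1$. It contains at most one of $1$ and $n$. Let $a$ be that element if there is one, and any element of $T$ otherwise. Choose $c\in T\setminus\{a\}$, put $S'=(S\setminus T)\cup\{a\}$, and write
$$z_i=z_a+\varepsilon s_i\quad (i\in T)\ ,\qquad s_a=0\ ,\quad s_c=1\ .$$
Then $\varepsilon$, $s=(s_i)_{i\in T\setminus\{a,c\}}$ and $z'=(z_j)_{j\in S'\setminus\{1,n\}}$ are coordinates at a general point of $E_T=\{\varepsilon=0\}$, and
$$dz_2\cdots dz_{n-1}=\pm\,\varepsilon^{|T|-2}\,d\varepsilon\,ds\,dz'\ .$$
The order of the pole of $\cf{w}$ at $\varepsilon=0$ is the number of adjacent pairs of letters of $w$ which both lie in $T$. This is at most $|T|-1$, with equality exactly when $w=ubv$ for an ordering $b$ of $T$. In that case $\varepsilon^{|T|-1}\cf{w}$ tends to $\cf{b}(s)\,\cf{uav}(z')$. Therefore
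$$\mathrm{Res}_{E_T}\,\omega_x=\pm\sum_{u,v}\cf{x_{u,v}}(s)\ \cf{uav}(z')\ ds\,dz'\ .$$
By the choice of $a$, the words $uav$ with $x_{u,v}\neq0$ are distinct orderings of $S'$ in which $1$ is immediately followed by $n$. By lemma \ref{lemindep}(a), the residue vanishes if and only if every $\cf{x_{u,v}}$ does.
\end{proof}

\section{Insertions and leading words}

From now on letters are integers, and the argument is combinatorial.

\subsection{Blocks and insertions}
Recall that a {\it block} of a word is a non-empty contiguous subword whose letters form an interval. It is {\it non-trivial} if it has at least two letters, and {\it proper} if moreover it is not the whole word. Two blocks with a common letter unite to form a block, so every word is the concatenation of its maximal blocks. A word is {\it Lyndon} if it begins with its smallest letter.

Suppose that an interval $A$ is cut into non-empty intervals $D_1<\cdots<D_k$, and that $y_i\in V_{D_i}$ for each $i$. If $\gamma=i_1\cdots i_r$ is a word in some of the letters $1,\ldots,k$, then {\it inserting} the $y_i$ into $\gamma$ gives the concatenation
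$$\gamma(y)=y_{i_1}\cdots y_{i_r}\ .$$

\begin{lem}\label{lemblocks}
Let $b_i$ be an ordering of $D_i$ for each $i$. For any block of $\gamma(b)$, the indices $i$ such that it meets $b_i$ form a block of $\gamma$. Conversely, inserting the $b_i$ into a block of $\gamma$ gives a block of $\gamma(b)$. In particular, $\gamma$ has no non-trivial block if and only if $b_{i_1},\ldots,b_{i_r}$ are the maximal blocks of $\gamma(b)$.
\end{lem}

\begin{proof}
The sets $D_i$ which meet a given interval have consecutive indices, and a union of sets $D_i$ with consecutive indices is an interval.
\end{proof}

\begin{defn}\label{defins}
For each interval $A$, a subset $\cL_A\subset V_A$ is defined by recursion. If $A=\{a\}$, it consists of the word $a$. If $|A|\ge2$, it consists of the {\it Lyndon insertion shuffles}
\begin{equation}\label{insshuffle}
\gamma_1(y)\sha\cdots\sha\gamma_s(y)\ ,\qquad s\ge2\ ,
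\end{equation}
obtained from all choices of the following data:
\begin{itemize}
\item a cutting of $A$ into intervals $D_1<\cdots<D_k$, and elements $y_i\in\cL_{D_i}$;
\item Lyndon words $\gamma_1,\ldots,\gamma_s$ without non-trivial blocks, which together use each of the letters $1,\ldots,k$ once, and such that $|D_i|=1$ whenever $i$ is the first letter of some $\gamma_j$.
\end{itemize}
We always number the $\gamma_j$ so that their first letters decrease.

The set $\cW_S\subset W_S$ of {\it Lyndon insertion words} consists of the elements $\gamma(y)$, where $S$ is cut into intervals $D_1<\cdots<D_k$ with $D_1=\{1\}$ and $D_k=\{n\}$, each $y_i$ lies in $\cL_{D_i}$, and $\gamma$ is a $1k$-word without proper blocks. The {\it insertion forms} are the $\omega_x$ with $x\in\cW_S$.
\end{defn}

\begin{rem}
These are definitions 3.14, 3.16 and 4.8 of \cite{BCS}. Our convention for $|A|=1$ only serves to treat a letter left in place as a trivial insertion. In their definition 3.16, the letter following $a_1$ is printed as $a_{k-1}$. Their examples, and the requirement that the result be a sum of $1n$-words, show that $a_k$ is meant.
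\end{rem}

\subsection{Convergence of insertions}

\begin{prop}\label{propA}
Every element of $\cL_A$ converges along every interval $T\subset A$ with $|T|\ge2$. Every element of $\cW_S$ is convergent.
\end{prop}

\begin{proof}
We prove the first statement by induction on $|A|$, and the second by the same argument. Write the element as $x=x_1\sha\cdots\sha x_s$ with $x_j=\gamma_j(y)\in V_{A_j}$, where $s=1$ and $T\ne S$ in the case of $\cW_S$. By (\ref{shuffle}), each $T$-slice of $x$ is the shuffle product, over $j$, of a $(T\cap A_j)$-slice of $x_j$. If $T$ meets two of the $A_j$, we conclude by lemma \ref{lemshuffle}.

Otherwise $T\subset A_j$ for some $j$, and the slice is a multiple of a $T$-slice of $x_j$. If it is non-zero, then $T$ is the set of letters of a block in some word of $x_j$. By lemma \ref{lemblocks}, the indices $i$ such that $D_i$ meets $T$ form a block of $\gamma_j$. This block is a single letter $i$. For $\cL_A$ this holds by definition; for $\cW_S$ the only alternative is the whole of $\gamma$, which would force $1,n\in T$ and so $T=S$. Thus $T\subset D_i$. Since $x_j$ is a concatenation with $y_i$ as a factor, the slice is a multiple of a $T$-slice of $y_i\in\cL_{D_i}$, and the induction hypothesis applies.
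\end{proof}

\subsection{The leading word of a convergent element}

\begin{defn}
The {\it leading word} $\lw(x)$ of a non-zero $x\in V_A$ is the lexicographically largest word $w$ with $x(w)\ne0$. A word is {\it reduced} if none of its non-trivial blocks is Lyndon. A $1n$-word is {\it admissible} if none of its proper blocks is Lyndon or contains $1$ or $n$.
\end{defn}

\begin{prop}\label{propB}
The leading word of a non-zero convergent element $x\in W_S$ is admissible.
\end{prop}

\begin{proof}
Write $\lw(x)=ubv$, where $b$ is a proper block with set of letters $T$. The slice $x_{u,v}$ is non-zero, its leading word is $b$, and $\cf{x_{u,v}}=0$. By lemma \ref{lemindep}, its words cannot all begin with the same letter, nor all end with the same letter.

If $b$ were Lyndon, all these words would begin with $\min T$, being lexicographically at most $b$. If $n\in T$, then $1\notin T$, so they would all begin with $n$, because $x$ is a combination of $1n$-words. Likewise, if $1\in T$ they would all end with $1$.
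\end{proof}

\subsection{The leading words of insertions}
Keep the notation of definition \ref{defins}, and put $b_i=\lw(y_i)$. Clearly
\begin{equation}\label{lw1}
\lw\big(\gamma(y)\big)=\gamma(b)\ .
\end{equation}
The words occurring in (\ref{insshuffle}) are the interleavings of words $\ell_1,\ldots,\ell_s$, with $\ell_j$ occurring in $\gamma_j(y)$. The $\ell_j$ are Lyndon and their first letters decrease, so every letter of $\ell_j$ exceeds the first letters of $\ell_{j+1},\ldots,\ell_s$. Their largest interleaving is therefore $\ell_1\cdots\ell_s$, and
\begin{equation}\label{lw2}
\lw\big(\gamma_1(y)\sha\cdots\sha\gamma_s(y)\big)=\gamma_1(b)\cdots\gamma_s(b)\ .
\end{equation}
By induction, these leading words have coefficient $1$.

\begin{prop}\label{propC}
Each reduced ordering of an interval $A$ is the leading word of exactly one element of $\cL_A$. Each admissible $1n$-word is the leading word of exactly one element of $\cW_S$.
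\end{prop}

\begin{proof}
We prove the first statement by induction on $|A|$, the case $|A|=1$ being trivial. Let $w$ be reduced. By (\ref{lw2}), we must solve $w=\gamma_1(b)\cdots\gamma_s(b)$ for the data of definition \ref{defins}.

There is exactly one way to write $w=\ell_1\cdots\ell_s$ with Lyndon words $\ell_j$ whose first letters decrease: cut before each letter which is smaller than all those to its left. So we must have $\gamma_j(b)=\ell_j$. By lemma \ref{lemblocks}, the $\gamma_j$ have no non-trivial blocks if and only if the $b_i$ are the maximal blocks of the $\ell_j$. This determines the $D_i$, the $b_i$ and the $\gamma_j$.

These data satisfy the remaining conditions because $w$ is reduced. First, $w$ is a non-trivial block of itself, so it is not Lyndon, and $s\ge2$. Next, the first maximal block of $\ell_j$ begins with the smallest letter of $\ell_j$, so it is a single letter and $\gamma_j$ is Lyndon. Finally, each $b_i$ is reduced and shorter than $w$, so it is the leading word of exactly one $y_i\in\cL_{D_i}$.

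Now let $w=u\,1n\,v$ be admissible. By (\ref{lw1}), we must solve $u=\alpha(b)$ and $v=\beta(b)$, where $\gamma=\alpha\,1k\,\beta$ has no proper block. The words $\alpha$ and $\beta$ have no non-trivial blocks if and only if $b_2,\ldots,b_{k-1}$ are the maximal blocks of $u$ and of $v$. This determines the $D_i$, the $b_i$ and $\gamma$. Any proper block of this $\gamma$ would then contain $1$ or $k$, and would give a proper block of $w$ containing $1$ or $n$; so there is none. Each $b_i$ is reduced, and the first statement provides a unique $y_i$.
\end{proof}

\section{The insertion basis}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
The insertion forms are a basis of the space of forms in $\Omega$ which converge on the closure of the standard cell. The map $\lw$ is a bijection from $\cW_S$ to the set of admissible $1n$-words.
\end{thm}

\begin{proof}
By propositions \ref{propbasis} and \ref{propres}, it suffices for the first statement to show that $\cW_S$ is a basis of the space of convergent elements of $W_S$. The elements of $\cW_S$ are convergent by proposition \ref{propA}, so their leading words are admissible by proposition \ref{propB}. Proposition \ref{propC} then gives the bijection. In particular these leading words are distinct, so $\cW_S$ is linearly independent.

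Let $x\ne0$ be convergent. Its leading word $w$ is admissible, so $w=\lw(x')$ for some $x'\in\cW_S$. Then $x-x(w)\,x'$ is convergent, and is either zero or has a smaller leading word. Repeating this step expresses $x$ as a linear combination of elements of $\cW_S$.
\end{proof}

\begin{rem}
The proof is an algorithm for expanding a convergent form in the insertion basis, and it involves no division. The insertion forms are thus also a $\Z$-basis of the convergent integer combinations of $01$ cell-forms.
\end{rem}

\begin{rem}\label{remcoh}
Let $\Mod^\delta_{0,n+1}$ be the complement in $\overline{\Mod}_{0,n+1}$ of the divisors $E_T$ for which $T$ is not an interval. A convergent form is regular on this scheme, and a class which extends to it has no residues along the remaining $E_T$. So the convergent forms make up the image of its top de Rham cohomology in $H^{n-2}(\Mod_{0,n+1})$. The injectivity of this restriction map is a separate theorem \cite{DV}, \cite{AP}. It justifies the notation $H^{n-2}(\Mod^\delta_{0,n+1})$ of \cite{BCS}, and is not used above.
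\end{rem}

\subsection{Examples}
For $n=3$ there is no admissible word. For $n=4$ the only one is $3142$, which gives the form $dz_2dz_3/\big((1-z_2)z_3\big)$ with integral $\zeta(2)$. For $n=5$ there are four, and we recover the basis for $\Mod_{0,6}$ listed in \cite[\S4.4]{BCS}.

\vspace{.2cm}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
admissible word & $x\in\cW_S$ & $1/\cf{x}$ at $z_1=0$, $z_5=1$\\
\hline
$24153$ & $24153$ & $(1-z_3)(z_4-z_2)z_4$\\
$31524$ & $31524$ & $(1-z_2)(z_4-z_2)z_3$\\
$41532$ & $415(3\sha2)$ & $-(1-z_2)(1-z_3)z_4$\\
$43152$ & $(4\sha3)152$ & $-(1-z_2)z_3z_4$\\
\hline
\end{tabular}
\end{center}
\vspace{.2cm}

\begin{example}
For a nested insertion, take $n=8$ and the admissible word $76183254$. The maximal blocks on either side of $18$ are $76$ and $3254$, so $\gamma=3142$. The block $76$ is the leading word of $7\sha6$. The block $3254$ is cut into the Lyndon words $3$ and $254$, and the maximal blocks of the latter are $2$ and $54$. The resulting Lyndon insertion word is
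$$(7\sha6)\,1\,8\,\big(3\sha2(5\sha4)\big)\ .$$
\end{example}

\end{document}
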